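\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{problem}{Inverse Problem}

\begin{document}

\title[Missing eigenvalues in the half-inverse problem]
{Missing eigenvalues in the half-inverse problem for smooth and Gevrey potentials}
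\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By the Hochstadt-Lieberman theorem, the potential of a Sturm-Liouville operator on $(0,1)$ is determined by its values on $(0,\frac12)$ and one spectrum. Gesztesy and Simon showed that $k+1$ eigenvalues may be missing if the potential is of class $C^{2k}$ near the midpoint. Here we determine exactly which sets of eigenvalues may be missing for potentials in $C^k$, in $C^\infty$, and in Denjoy-Carleman classes. The Gesztesy-Simon bound is optimal at every $C^{2k}$ potential, and in $C^\infty$ only finite sets may be missing. In a Denjoy-Carleman class, a set may be missing if and only if certain Hamburger moment problems carried by this set are all determinate. For Gevrey potentials of order $s>1$, a positive proportion of the spectrum becomes redundant: the least upper logarithmic density of a set of indices whose eigenvalues determine the potential is exactly $1-1/s$. The proofs use an extension of Horv\'ath's closedness criterion from $L^p$ to all these classes.
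\end{abstract}

\maketitle

\section{Introduction}

Let $q\in L^1(0,1)$ be real-valued, and consider the equation
\begin{equation}\label{eq}
-f''(x)+q(x)f(x)=\lambda f(x),\quad x\in(0,1),
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
f'(0)-\alpha f(0)=0,\quad f'(1)+\beta f(1)=0,\quad \alpha,\beta\in\R\cup\{\infty\}.
\end{equation}
An infinite parameter stands for the Dirichlet condition. The eigenvalues of \eqref{eq}, \eqref{bc} are real and simple, and we write
$$\sigma(q,\alpha,\beta)=\{\lambda_n\,|\,n\in\N\},\quad \lambda_1<\lambda_2<\cdots.$$
Put $d_0=1$ if $\alpha=\infty$ and $d_0=0$ otherwise, define $d_1$ from $\beta$ in the same way, and set
\begin{equation}\label{nu}
\nu:=1+d_1-d_0\in\{0,1,2\}.
\end{equation}
Whenever two pairs $(q,\beta)$ and $(\tilde q,\tilde\beta)$ are compared, $\beta$ and $\tilde\beta$ are both finite or both infinite.

Hochstadt and Lieberman \cite{HL1978} proved that $q$ is determined by $q|_{(0,1/2)}$ and one spectrum. Many other combinations of partial information on the potential and on the spectra have been studied since then; see, e.g., \cite{dGS1997,GS2000,MP2005,HS2016,MP2019,Hat2021} and the survey \cite{Bon2023}. For $L^p$ potentials and $\beta=\infty$, Horv\'ath \cite{Hor2005} found a necessary and sufficient condition: the data determine the potential if and only if an associated exponential system is closed. Criteria of this type for perturbed Bessel operators can be found in \cite{DLL2026,XYBX2026}.

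Smoothness of the potential reduces the number of eigenvalues that are needed. The basic result in this direction is the following theorem of Gesztesy and Simon, whose case $k=0$ is due to Hald \cite{Hald1980}.

\begin{known}[\cite{GS2000}]\label{GS}
Let $\alpha,\beta,\tilde\beta\in\R$ and $k\in\N\cup\{0\}$. Suppose that $q,\tilde q\in L^1(0,1)$ are of class $C^{2k}$ near $\frac12$ and that $\tilde q=q$ a.e. on $(0,\frac12)$. If all but $k+1$ points of $\sigma(q,\alpha,\beta)$ belong to $\sigma(\tilde q,\alpha,\tilde\beta)$, then $\tilde q=q$ a.e. on $(0,1)$ and $\tilde\beta=\beta$.
\end{known}

Versions for Sobolev spaces were obtained by Amour, Faupin, and Raoux \cite{AR2007,AFR2009,AF2010}, and versions involving norming constants by Wei and Xu \cite{WX2012}. These are sufficient conditions under finite smoothness, and they allow finitely many omissions when half of the potential is known. The necessity part of Horv\'ath's theorem does not show whether they are optimal, because it provides no smoothness of the second potential at the end of the known interval.

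The present paper answers the question left by these results: for a given class of smoothness, which sets of eigenvalues can be omitted? To our knowledge, neither a necessary and sufficient condition nor a uniqueness theorem with infinitely many omissions has been available for this problem.

Throughout, $\cA$ is one of the following classes of real functions: $C^k$ with $k\in\N\cup\{0\}$, $C^\infty$, or a Denjoy-Carleman class $C\{M\}$. A function $f$ on a compact interval belongs to $C\{M\}$ if
$$\max|f^{(k)}|\leq CA^kM_k,\quad k\geq0,$$
for some $C,A>0$. We impose the usual conditions on the positive sequence $M$:
\begin{equation}\label{M}
M_0=1,\quad \{M_k/k!\}\ \text{is logarithmically convex},\quad M_{k+1}\leq C_M^{k+1}M_k,
\end{equation}
where $C_M\geq1$. The associated function is
$$T(x):=\sup_{k\geq0}\frac{x^k}{M_k},\quad x\geq0.$$
The choice $M_k=(k!)^s$ with $s>1$ gives the Gevrey class $G^s$.

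We begin with a general problem, in which the eigenvalues may come from different spectra.

\begin{problem}\label{ip1}
Let $a\in(0,1)$, and let $\Lambda$ be an unbounded set of positive numbers. Given $q|_{[0,a]}$ and parameters $\alpha_\lambda$ such that $\lambda\in\sigma(q,\alpha_\lambda,\beta)$ for $\lambda\in\Lambda$, find $\beta$ and the potential $q$ of class $\cA$ on $[0,1]$.
\end{problem}

For a set bounded below, positivity is achieved by adding a constant to $q$. Put $b:=1-a$ and
$$\cC(\Lambda):=\begin{cases}
\{\cos(2\sqrt\lambda\,t)\,|\,\lambda\in\Lambda\},&\beta\in\R,\\
\{\cos(2\sqrt\lambda\,t)\,|\,\lambda\in\Lambda\}\cup\{1\},&\beta=\infty.
\end{cases}$$
Let $\cA_0$ consist of the functions of class $\cA$ on $[0,b]$ that vanish at $b$ with all their derivatives (up to order $k$ if $\cA=C^k$). We say that $\cC(\Lambda)$ is \emph{closed} in $\cA_0$ if no nonzero element of $\cA_0$ is orthogonal to it in $L^2(0,b)$.

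\begin{theorem}\label{T1}
Let $q$ be of class $\cA$ on $[0,1]$. The pair $(q,\beta)$ is the only solution of Inverse Problem \ref{ip1} if and only if $\cC(\Lambda)$ is closed in $\cA_0$. If it is not closed, then $(q,\beta)$ lies on a continuous curve of distinct solutions, along which every $\lambda\in\Lambda$ keeps its index in the corresponding spectrum.
\end{theorem}

Our main subject is the case of one spectrum and $a=\frac12$. From now on, $\Gamma\subset\N$ is the set of the missing indices, and $S:=\N\setminus\Gamma$ is assumed to be infinite.

\begin{problem}\label{ip2}
Given $\alpha$, $q|_{[0,1/2]}$, and $\{\lambda_n\,|\,n\in S\}$, find $\beta$ and the potential $q$ of class $\cA$ on $[0,1]$.
\end{problem}

We call $\Gamma$ \emph{removable} in $\cA$ for $q$ if $(q,\beta)$ is the only solution of Inverse Problem~\ref{ip2}. By Theorem \ref{T1}, it does not matter whether the eigenvalues are given with their indices. Subsets of removable sets are removable.

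Several of our uniqueness results need smoothness near the midpoint only, as in Theorem \ref{GS}. For real $q,\tilde q\in L^1(0,1)$, consider the conditions
\begin{equation}\label{same}
\tilde q=q\ \text{a.e. on }(0,\tfrac12),\qquad \lambda_n\in\sigma(\tilde q,\alpha,\tilde\beta)\ \text{for all }n\in S.
\end{equation}
We call $\Gamma$ \emph{strongly removable} in $\cA$ if \eqref{same} implies $(\tilde q,\tilde\beta)=(q,\beta)$ whenever $\tilde q-q$ is of class $\cA$ near $\frac12$. A strongly removable set is removable for every $q$ of class $\cA$.

\begin{theorem}\label{T2}
(1) Let $k\in\N\cup\{0\}$ and
\begin{equation}\label{mk}
m_k:=\left\lfloor\frac{k+\nu+1}{2}\right\rfloor.
\end{equation}
If $\#\Gamma\leq m_k$, then $\Gamma$ is strongly removable in $C^k$. If $\#\Gamma>m_k$, then $\Gamma$ is not removable in $C^k$ for any $q\in C^k[0,1]$.

(2) Finite sets are strongly removable in $C^\infty$. An infinite set is not removable in $C^\infty$ for any $q\in C^\infty[0,1]$.
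\end{theorem}

The uniqueness assertions in Theorem \ref{T2} are essentially Theorem \ref{GS}; the new part is their converse. For $\alpha,\beta\in\R$ we have $m_{2k}=m_{2k+1}=k+1$. Thus the number in Theorem \ref{GS} cannot be increased at any $C^{2k}$ potential, and one more derivative does not help.

In Denjoy-Carleman classes, infinite sets can be removable, and the next theorem describes all of them. A positive measure on $\R$ with finite moments is called \emph{determinate} if no other positive measure on $\R$ has the same moments. For $n\in\Gamma'\subset\N$, put
\begin{equation}\label{Pi}
\Pi(n,\Gamma'):=\prod_{m\in\Gamma',\ m\neq n}\left|1-\frac{n^2}{m^2}\right|.
\end{equation}

\begin{theorem}\label{T3}
Let $q$ be of class $C\{M\}$ on $[0,1]$. The following statements are equivalent.

(1) The set $\Gamma$ is removable in $C\{M\}$ for $q$.

(2) For every $\varepsilon>0$, the measure $\mu_\varepsilon$ that consists of the masses $T(\varepsilon n)^{-2}$ at the points $n^2$, $n\in\Gamma$, is determinate.

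(3) For every $\varepsilon>0$ and every infinite set $\Gamma'\subset\Gamma$,
$$\inf_{n\in\Gamma'}\frac{\Pi(n,\Gamma')}{T(\varepsilon n)}=0.$$

In particular, removability in $C\{M\}$ does not depend on $q$, $\alpha$, or $\beta$.
\end{theorem}

For regularly growing sequences, the criterion reduces to a comparison of the missing indices with $M$.

\begin{theorem}\label{T4}
Let $\Gamma=\{\gamma_1<\gamma_2<\cdots\}$ be infinite.

(1) The set $\Gamma$ is strongly removable in $C\{M\}$ if
\begin{equation}\label{prod}
\sup_{j\geq1}\left(\frac{\gamma_1^2\gamma_2^2\cdots\gamma_j^2}{M_{2j}}\right)^{1/j}=\infty.
\end{equation}

(2) If $\gamma_j/j^\theta$ is nondecreasing for some $\theta>1$ and \eqref{prod} fails, then $\Gamma$ is not removable in $C\{M\}$.
\end{theorem}

It follows that every set with $\#(\Gamma\cap[1,t])=o(t^{1/s})$ is strongly removable in $G^s$, and that $o$ cannot be replaced by $O$ with any constant; see Remark \ref{Rgev}. Suitably arranged sets can be much larger. To measure them, define
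$$L_S(t):=\sum_{n\in S,\ n\leq t}\frac1n,\qquad \overline d(S):=\limsup_{t\to\infty}\frac{L_S(t)}{\ln t}.$$
The number $\overline d(S)$ is the upper logarithmic density of $S$. It is called the logarithmic density when the limit exists.

\begin{theorem}\label{T5}
Let $s>1$.

(1) If $\overline d(S)<1-\frac1s$, then $\Gamma$ is not removable in $G^s$.

(2) Suppose that $S=\N\cap\bigcup_j[A_j,B_j]$, where $A_j<B_j<A_{j+1}$ are positive integers and $B_j/A_j\to\infty$. If $\overline d(S)>1-\frac1s$, then $\Gamma$ is strongly removable in $G^s$.

(3) There is a set $S$ of logarithmic density $1-\frac1s$ whose complement is strongly removable in $G^s$.
\end{theorem}

Hence, at every Gevrey potential of order $s$, the least upper logarithmic density of a set of indices that gives uniqueness equals $1-1/s$.

The proof of Theorem \ref{T1} follows the nonlinear mapping method of Horv\'ath \cite{Hor2005}. In the Robin case, we use a product formula and a choice of $\tilde\beta$ that appear, for $L^p$ potentials, in the paper of Xu, Yang, Bondarenko, and Xia \cite[Lemma A.2 and proof of Theorem 1.4]{XYBX2026}. That paper also obtains annihilating functions from the characteristic function by the Paley-Wiener theorem, as we do. The additional step here is to make the nonlinear map act on a fixed Banach algebra of smooth functions, without loss of regularity. This is possible because only derivatives of the transformation kernels along one characteristic direction are needed.

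The resulting linear problem has classical relatives. For $q=0$ it is Mandelbrojt's problem on lacunary Fourier series with a zero of infinite order \cite{Man1935,Kah1954}, and the proof of Theorem \ref{T4} (1) uses Jensen's formula in the manner familiar from that theory. Theorem \ref{T3} relies on de Branges' solution of the Bernstein approximation problem \cite{dB1959}, which was studied on discrete sets by Borichev and Sodin \cite{BS1998}. The role of logarithmic density in growth estimates on slit domains goes back to Beurling and Kjellberg; see \cite{Kj1948}.

The remaining sections are arranged as follows. Theorem \ref{T1} is proved in Section~\ref{S2}. Section \ref{S3} collects estimates for a meromorphic function $R(z)$ that compares two solutions of Inverse Problem \ref{ip2}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}, and Theorems \ref{T4} and \ref{T5} in Section \ref{S5}. Two estimates of the products \eqref{Pi} are placed in Appendix \ref{App}. The letters $C$ and $c$ denote positive constants that may change from line to line.

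\section{Proof of Theorem \ref{T1}}\label{S2}

Let $\psi(x,\lambda)$ be the solution of \eqref{eq} with
$$\big(\psi(1,\lambda),\psi'(1,\lambda)\big)=\begin{cases}(1,-\beta),&\beta\in\R,\\ (0,-1),&\beta=\infty.\end{cases}$$
Consider a second pair $(\tilde q,\tilde\beta)$ with $\tilde q=q$ a.e. on $(0,a)$, and mark the objects related to it by a tilde. Set
$$u(y,\lambda):=\psi(1-y,\lambda),\quad Q(y):=q(1-y),\quad h(y):=\tilde q(1-y)-q(1-y).$$
Put $\delta:=\tilde\beta-\beta$ if $\beta\in\R$, and $\delta:=0$ if $\beta=\infty$. Since $(u\tilde u'-u'\tilde u)'=hu\tilde u$, we have
\begin{equation}\label{F}
F(\lambda):=(u\tilde u'-u'\tilde u)(b,\lambda)=\delta+\int_0^bh(y)u(y,\lambda)\tilde u(y,\lambda)\,\dd y.
\end{equation}
This Wronskian is constant for $b\leq y\leq1$. Therefore, for every $\alpha$ and every $\lambda\in\sigma(q,\alpha,\beta)$,
\begin{equation}\label{zero}
\lambda\in\sigma(\tilde q,\alpha,\tilde\beta)\quad\Longleftrightarrow\quad F(\lambda)=0.
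\end{equation}

We now introduce the function spaces. Let $N\in\N\cup\{0,\infty\}$, and let $\omega_j$ be positive numbers, indexed by the integers $0\leq j\leq N$, such that
\begin{equation}\label{om}
\omega_0=1,\qquad \binom{i+j}{i}\omega_{i+j}\leq\omega_i\omega_j,\quad i+j\leq N.
\end{equation}
Denote by $X$ the space of real functions $f\in C^N[0,b]$ with
$$\|f\|_X:=\sum_j\omega_j\max_{[0,b]}|f^{(j)}|<\infty.$$
Let $X_0$ be its closed subspace defined by $f^{(j)}(b)=0$ for all $j\leq N$. On the triangle
$$\cD:=\{(\xi,\eta)\,|\,\xi,\eta\geq0,\ \xi+\eta\leq b\},$$
let $Y$ be the space of real continuous functions $K$ whose derivatives $\partial_\xi^jK$, $j\leq N$, exist in the interior, extend continuously to $\cD$, and satisfy
$$\|K\|_Y:=\sum_j\omega_j\max_{\cD}|\partial_\xi^jK|<\infty.$$
No derivatives in $\eta$ are required. By \eqref{om} and the Leibniz rule, $X$ and $Y$ are Banach algebras.

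\begin{lemma}\label{Lspace}
Any finite family of functions of class $\cA$ on $[0,b]$ lies in a space $X$ all of whose elements are of class $\cA$.
\end{lemma}

\begin{proof}
For $C^k$, take $N=k$ and $\omega_j=1/j!$. In the other cases, take $N=\infty$ and $\omega_j=1/(j!\,p_j)$, where $p_0=1$ and $\{p_j\}$ is logarithmically convex. Then $p_ip_j\leq p_{i+j}$, which gives \eqref{om}. For $C\{M\}$, choose $p_j=A^jM_j/j!$ with $A$ large. For $C^\infty$, let the ratios $p_j/p_{j-1}$ increase so fast that the given functions have finite norms.
\end{proof}

Put $\chi:=(-1)^{d_1}$. Let $\beta_*:=\beta$ if $\beta\in\R$, and $\beta_*:=0$ if $\beta=\infty$. In characteristic coordinates, the kernel of the classical transformation operator (see, e.g., \cite{Mar1986,FY2001}) solves the equation
\begin{equation}\label{K}
K(\xi,\eta)=\beta_*+\frac12\int_0^\xi Q+\frac\chi2\int_0^\eta Q+\int_0^\eta\!\!\int_0^\xi Q(\xi'+\eta')K(\xi',\eta')\,\dd\xi'\dd\eta'.
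\end{equation}

\begin{lemma}\label{Lker}
For $Q\in X$, equation \eqref{K} has a unique solution $K\in Y$, which depends real-analytically on $(Q,\beta_*)$. The function $\cK(y,t):=K\big(\frac{y+t}2,\frac{y-t}2\big)$ satisfies $\cK(y,-t)=\chi\cK(y,t)$, and for $0\leq y\leq b$,
\begin{equation}\label{U}
U(y,z):=\ee^{\ii zy}+\chi\ee^{-\ii zy}+\int_{-y}^y\cK(y,t)\ee^{\ii zt}\,\dd t=
\begin{cases}2u(y,z^2),&\beta\in\R,\\ 2\ii z\,u(y,z^2),&\beta=\infty.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $L>0$, equip $Y$ with the equivalent norm $\sum_j\omega_j\max_{\cD}\ee^{-L\eta}|\partial_\xi^jK|$. In this norm, multiplication by $Q(\xi+\eta)$ is bounded by $\|Q\|_X$. Integration in $\xi$ is bounded by $b+\omega_1$, since $\omega_j\leq\omega_1\omega_{j-1}$; here $\omega_1:=0$ if $N=0$. Integration in $\eta$ commutes with $\partial_\xi$ and is bounded by $1/L$.

Hence the integral operator $V_Q$ in \eqref{K} has norm less than one for large $L$, and $I-V_Q$ is invertible on $Y$. Both $V_Q$ and the free term of \eqref{K} are bounded linear functions of $(Q,\beta_*)$. This proves existence, uniqueness, and analyticity. The function $\chi K(\eta,\xi)$ is also a continuous solution of \eqref{K}, so uniqueness for $N=0$ gives the symmetry.

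If $Q\in C^1$, then $\cK\in C^2$ and
$$\cK_{yy}-\cK_{tt}=Q(y)\cK,\qquad \cK(y,y)=\chi\cK(y,-y)=\beta_*+\frac12\int_0^yQ.$$
Differentiation and two integrations by parts give
$$U''+z^2U=2\ee^{\ii zy}\frac{\dd}{\dd y}\cK(y,y)+2\ee^{-\ii zy}\frac{\dd}{\dd y}\cK(y,-y)+\int_{-y}^y(\cK_{yy}-\cK_{tt})\ee^{\ii zt}\,\dd t=QU.$$
Moreover, $U(0,z)=1+\chi$ and $U'(0,z)=\ii z(1-\chi)+2\beta_*$. This proves \eqref{U} for $Q\in C^1$. For continuous $Q$, it follows by uniform approximation.
\end{proof}

\begin{proposition}\label{PB}
Fix $Q\in X$ and $\beta$. For $h\in X_0$, there is an isomorphism $B(h,\delta)$ of $X_0$, real-analytic in $(h,\delta)$ in the operator norm, such that $g:=B(h,\delta)h$ satisfies
\begin{align}
2F(z^2)&=2\delta+\int_0^bh+\int_0^bg(t)\cos(2zt)\,\dd t,&&\beta\in\R,\label{FR}\\
-2z^2F(z^2)&=-\int_0^bh+\int_0^bg(t)\cos(2zt)\,\dd t,&&\beta=\infty.\label{FD}
\end{align}
\end{proposition}

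\begin{proof}
By \eqref{U}, $U(y,\cdot)$ and $\tilde U(y,\cdot)$ are Fourier transforms of measures on $[-y,y]$ of the same parity. The convolution of these measures is even. It has the atoms $1$ at $\pm2y$ and $2\chi$ at $0$, and its density at the point $2t\in(0,2y)$ is
$$\cK(y,2t-y)+\tilde\cK(y,2t-y)+\int_{2t-y}^y\cK(y,x)\tilde\cK(y,2t-x)\,\dd x.$$
After the substitution $x=y-2\tau$, we obtain
\begin{equation}\label{UU}
\frac12U(y,z)\tilde U(y,z)=\chi+\cos(2zy)+\int_0^yP(t,y-t)\cos(2zt)\,\dd t,
\end{equation}
where
$$P(\xi,\eta):=2K(\xi,\eta)+2\tilde K(\xi,\eta)+4\int_0^\eta K(\xi+\eta-\tau,\tau)\tilde K(\xi+\tau,\eta-\tau)\,\dd\tau.$$
The variable $\xi$ enters only the first arguments of $K$ and $\tilde K$, and it does not enter the limits of integration. By the Leibniz rule and \eqref{om}, the last integral belongs to $Y$ and has norm at most $b\|K\|_Y\|\tilde K\|_Y$. Thus $P\in Y$ is real-analytic in $(h,\delta)$ by Lemma \ref{Lker}.

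Define $B=B(h,\delta)$ by
$$(Bf)(t):=f(t)+\int_0^{b-t}P(t,\eta)f(t+\eta)\,\dd\eta.$$
Multiplying \eqref{UU} by $h(y)$, integrating, and using \eqref{F} and \eqref{U}, we get \eqref{FR} and \eqref{FD}.

For $f\in X_0$, differentiation of $Bf$ produces no boundary terms, so that
$$(Bf-f)^{(j)}(t)=\sum_{i=0}^j\binom ji\int_0^{b-t}\partial_\xi^iP(t,\eta)f^{(j-i)}(t+\eta)\,\dd\eta,\quad j\leq N.$$
These derivatives vanish at $t=b$. Hence $B$ maps $X_0$ into itself, $\|B-I\|\leq b\|P\|_Y$, and $B$ is real-analytic in $(h,\delta)$. In the equivalent norm $\sum_j\omega_j\max\ee^{Lt}|f^{(j)}(t)|$, the same formula gives $\|B-I\|\leq\|P\|_Y/L$. Taking $L>\|P\|_Y$, we see that $B$ is an isomorphism of $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\cC(\Lambda)$ is closed in $\cA_0$, and let $(\tilde q,\tilde\beta)$ solve Inverse Problem \ref{ip1}. Then $h\in\cA_0$. By Lemma \ref{Lspace}, we can choose $X$ that contains $Q$ and $h$, and then $g=B(h,\delta)h\in X_0\subset\cA_0$.

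By \eqref{zero}, $F$ vanishes on $\Lambda$. Let $z^2\to\infty$ along $\Lambda$. The Riemann-Lebesgue lemma shows that $2\delta+\int_0^bh=0$ in \eqref{FR}, and that $\int_0^bh=0$ in \eqref{FD}. Consequently, $g$ is orthogonal to $\cos(2\sqrt\lambda\,t)$ for all $\lambda\in\Lambda$. If $\beta=\infty$, then \eqref{FD} at $z=0$ also gives $\int_0^bg=0$. Hence $g=0$, so $h=0$ and $\delta=0$.

Conversely, let $g\in\cA_0$ be nonzero and orthogonal to $\cC(\Lambda)$. Use Lemma \ref{Lspace} to choose $X$ that contains $Q$ and $g$. For $h\in X_0$, put
$$\delta(h):=\begin{cases}-\frac12\int_0^bh,&\beta\in\R,\\ 0,&\beta=\infty,\end{cases}\qquad \Phi(h):=B(h,\delta(h))h.$$
The map $\Phi:X_0\to X_0$ is real-analytic, $\Phi(0)=0$, and its derivative at $0$ is the isomorphism $B(0,0)$. By the inverse function theorem, there is a continuous curve $h_\tau\in X_0$, $|\tau|\leq\tau_0$, with $h_0=0$ and $\Phi(h_\tau)=\tau g$.

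Let $q_\tau=q$ on $[0,a]$, $q_\tau(x)=q(x)+h_\tau(1-x)$ on $[a,1]$, and $\beta_\tau=\beta+\delta(h_\tau)$. The potentials $q_\tau$ are distinct, and they are of class $\cA$ on $[0,1]$ because $h_\tau\in\cA_0$. If $\beta=\infty$, then \eqref{FD} at $z=0$ gives $\int_0^bh_\tau=\tau\int_0^bg=0$. Thus, in both cases, the right-hand side of \eqref{FR} or \eqref{FD} equals $\tau\int_0^bg(t)\cos(2zt)\,\dd t$. It follows that $F$ vanishes on $\Lambda$, and $(q_\tau,\beta_\tau)$ solves Inverse Problem \ref{ip1} by \eqref{zero}.

Finally, for each $\lambda\in\Lambda$, the points of $\sigma(q_\tau,\alpha_\lambda,\beta_\tau)$ are simple eigenvalues that depend continuously on $\tau$. The index of $\lambda$ is therefore locally constant in $\tau$, and hence constant.
\end{proof}

\begin{remark}
Suppose that $\cA$ contains nonzero even functions with arbitrarily small supports, as $G^s$ does. If a nonzero $g\in L^1(0,b')$ with $b'<b$ is orthogonal to $\cC(\Lambda)$, then convolving its even extension with such a function shows that $\cC(\Lambda)$ is not closed in $\cA_0$. Thus smoothness can restore uniqueness only when the known interval has exactly the critical length for $\Lambda$.
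\end{remark}

\section{The comparison function $R(z)$}\label{S3}

In the rest of the paper, $a=b=\frac12$. Adding a constant to the potentials, we assume that $\lambda_1>0$, and we put $z_n:=\sqrt{\lambda_n}$. The numbers $\lambda_n$ are the zeros, all simple, of the entire function
$$\Delta(\lambda):=\begin{cases}\psi'(0,\lambda)-\alpha\psi(0,\lambda),&\alpha\in\R,\\ \psi(0,\lambda),&\alpha=\infty.\end{cases}$$
Set $D(\lambda):=\lambda^{d_1}\Delta(\lambda)$ and $\kappa:=1-(d_0+d_1)/2$. We use the following standard estimates for $q\in L^1(0,1)$ (see, e.g., \cite{Mar1986,FY2001}):
\begin{gather}
z_n=\pi(n-\kappa)+O(1/n),\label{zn}\\
|u(y,z^2)|\leq C(1+|z|)^{-d_1}\ee^{y|\im z|},\qquad |D(z^2)|\leq C(1+|z|)^\nu\ee^{|\im z|},\label{up}\\
|D(z^2)|\geq c|z|^\nu\ee^{|\im z|},\quad z\in\Omega_0.\label{low}
\end{gather}
Here $\Omega_0$ consists of all $z$ of sufficiently large modulus such that $|z\pm z_n|\geq1$ for every $n\in\N$. For large $n$, it contains the circles $|z\pm z_n|=1$ and
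$$|z|=r_n:=\pi(n-\kappa+\tfrac12).$$

Suppose that $q,\tilde q\in L^1(0,1)$ satisfy \eqref{same}, and define
$$R(z):=\frac{F(z^2)}{\Delta(z^2)},\qquad \Omega:=\{z\in\C\,|\,|z\pm z_n|>1\ \text{for all }n\in\Gamma\}.$$
By \eqref{zero}, the poles of $R$ are simple and lie among the points $\pm z_n$, $n\in\Gamma$. If $R\equiv0$, then the Weyl functions $\psi'(0,\lambda)/\psi(0,\lambda)$ of the two problems coincide, and the Borg-Marchenko theorem gives $(\tilde q,\tilde\beta)=(q,\beta)$. To prove strong removability, it is therefore enough to show that $R\equiv0$.

\begin{lemma}\label{LR}
For $z\in\Omega_0$,
\begin{equation}\label{R1}
|R(z)|\leq C|z|^{-\nu}\left(\ee^{-|\im z|}+\int_0^{1/2}\big|h(\tfrac12-t)\big|\ee^{-2t|\im z|}\,\dd t\right).
\end{equation}
If $\tilde q-q$ is of class $C\{M\}$ near $\frac12$, then there are $C_0,\varepsilon>0$ such that
\begin{equation}\label{R2}
|R(z)|\leq\frac{C_0}{T(\varepsilon|\im z|)},\quad z\in\Omega.
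\end{equation}
\end{lemma}

\begin{proof}
The estimate \eqref{R1} follows from \eqref{F}, \eqref{up}, and \eqref{low}, since $R(z)=z^{2d_1}F(z^2)/D(z^2)$ and $\delta=0$ when $d_1=1$.

Under the additional assumption, all derivatives of $h$ vanish at $\frac12$. For some $t_0\in(0,\frac12)$, Taylor's formula gives
$$\big|h(\tfrac12-t)\big|\leq CA^kM_k\frac{t^k}{k!},\quad 0\leq t\leq t_0,\quad k\geq0.$$
Let $y=|\im z|>0$. Since $(2ty)^k/k!\leq\ee^{2ty}$, the integral over $(0,t_0)$ in \eqref{R1} is at most $CA^kM_k(2y)^{-k}$. By \eqref{M}, $M_k\geq k!M_1^k$, so the rest of the expression in parentheses is at most
$$C\ee^{-2t_0y}\leq Ck!(2t_0y)^{-k}\leq CM_k(2t_0M_1y)^{-k}.$$
The constants do not depend on $k$. Taking the infimum over $k$, we obtain \eqref{R2} in $\Omega_0$.

In the discs $|z\pm z_n|\leq1$ with large $n\in S$, the function $R$ is holomorphic, and it is uniformly bounded by the maximum principle. This gives \eqref{R2} there, since $|\im z|\leq1$. The remaining part of $\Omega$ is bounded and stays away from the poles.
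\end{proof}

All our non-uniqueness results are obtained from the following lemma.

\begin{lemma}\label{LG}
Let $q$ be of class $\cA$ on $[0,1]$. Let $G\not\equiv0$ be an even entire function, real on $\R$, such that
\begin{equation}\label{G}
|G(z)|\leq C(1+|z|)^{-2}\ee^{|\im z|},\qquad G(z_n)=0,\quad n\in S,
\end{equation}
and $G(0)=0$ if $\beta=\infty$. If
\begin{equation}\label{g}
g(t):=\frac2\pi\int_\R G(x)\cos(2xt)\,\dd x
\end{equation}
is of class $\cA$ on $[0,1]$, then $\Gamma$ is not removable in $\cA$ for $q$.
\end{lemma}

\begin{proof}
By the Paley-Wiener theorem, $g(t)=0$ for $t\geq\frac12$, and
\begin{equation}\label{Gg}
G(z)=\int_0^{1/2}g(t)\cos(2zt)\,\dd t.
\end{equation}
Thus $g$ is a nonzero element of $\cA_0$ orthogonal to $\cC(\{\lambda_n\,|\,n\in S\})$, and Theorem \ref{T1} applies.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
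(1) For uniqueness, we argue as in \cite{GS2000}. Let $m=\#\Gamma\leq m_k$, let \eqref{same} hold, and let $\tilde q-q$ be of class $C^k$ near $\frac12$. The entire function
$$E(z):=R(z)\prod_{n\in\Gamma}(z^2-\lambda_n)$$
is $O(r_n^{2m})$ on the circles $|z|=r_n$ by \eqref{R1}. Hence it is a polynomial. Since $h(\frac12-t)=o(t^k)$ as $t\to0$, the same estimate gives
$$E(\ii y)=o(y^{2m-\nu-k-1})=o(1),\quad y\to+\infty.$$
Therefore $R\equiv0$.

For the converse, it suffices to consider $m=\#\Gamma=m_k+1$. Then $2m\geq k+\nu+2$, and by \eqref{up} the entire function
$$G(z):=D(z^2)\prod_{n\in\Gamma}(z^2-\lambda_n)^{-1}$$
satisfies $|G(z)|\leq C(1+|z|)^{-k-2}\ee^{|\im z|}$. The function \eqref{g} belongs to $C^k$, and Lemma~\ref{LG} applies.

(2) The first assertion follows from (1). If $\Gamma$ is infinite, choose points $w_j$ among the $z_n$, $n\in\Gamma$, so that $w_{j+1}\geq2w_j$, and put
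$$p(z):=\prod_{j\geq1}\left(1-\frac{z^2}{w_j^2}\right),\qquad G(z):=\frac{D(z^2)}{p(z)}.$$
Let $z\in\Omega_0$. Each factor with $w_j\leq|z|/2$ has modulus at least $3|z|^2/(4w_j^2)\geq3$. There are at most two factors with $|z|/2<w_j<2|z|$, and each has modulus at least $(2|z|)^{-2}$. The product of the other factors has modulus at least $\prod_{i\geq1}(1-4^{-i})>0$. Hence $|p(z)|$ grows in $\Omega_0$ faster than every power of $|z|$.

By \eqref{up} and the maximum principle in the discs $|z\pm z_n|\leq1$, the entire function $G$ satisfies $|G(z)|\leq C_k(1+|z|)^{-k}\ee^{|\im z|}$ in $\C$ for every $k$. The function \eqref{g} belongs to $C^\infty$, and Lemma \ref{LG} applies again.
\end{proof}

The first values of $m_k$ are listed below.
\begin{center}
\begin{tabular}{l@{\qquad}ccccc}
\hline
 & $m_0$ & $m_1$ & $m_2$ & $m_3$ & $m_4$\\
\hline
$\alpha=\infty$, $\beta\in\R$ & 0 & 1 & 1 & 2 & 2\\
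$\alpha,\beta\in\R$ or $\alpha=\beta=\infty$ & 1 & 1 & 2 & 2 & 3\\
$\alpha\in\R$, $\beta=\infty$ & 1 & 2 & 2 & 3 & 3\\
\hline
\end{tabular}
\end{center}

\medskip
We turn to Theorem \ref{T3}. The function $T$ is nondecreasing, satisfies $T\geq1$, and grows faster than every power. By \eqref{M}, $xT(x)\leq T(C_Mx)$, and hence
\begin{equation}\label{abs}
x^kT(x)\leq T(C_M^kx),\quad x\geq0,\quad k\in\N.
\end{equation}
Thus, in a condition that involves $T(\varepsilon n)$ for some $\varepsilon>0$, a fixed power of $n$ can be absorbed by changing $\varepsilon$.

Let $t_n=\lambda_n$ for all $n$, or $t_n=n^2$ for all $n$. By an \emph{annihilator} for $\{t_n\}_{n\in\Gamma}$ we mean a nonzero real sequence $\{c_n\}_{n\in\Gamma}$ such that
\begin{equation}\label{ann}
\sup_{n\in\Gamma}|c_n|T(\varepsilon n)<\infty\ \text{for some }\varepsilon>0,\qquad \sum_{n\in\Gamma}c_nt_n^k=0,\quad k=0,1,2,\dots.
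\end{equation}

\begin{lemma}\label{Lann}
Let $q$ be of class $C\{M\}$ on $[0,1]$. The set $\Gamma$ is not removable in $C\{M\}$ for $q$ if and only if $\{\lambda_n\}_{n\in\Gamma}$ has an annihilator.
\end{lemma}

\begin{proof}
\textbf{Step 1. Construction of an annihilator.} Suppose that $\Gamma$ is not removable. By Theorem \ref{T1}, there is a nonzero $g\in\cA_0$, with $\cA=C\{M\}$, whose transform \eqref{Gg} vanishes at $z_n$ for $n\in S$, and also at $0$ if $\beta=\infty$. Two integrations by parts give
$$-4z^2G(z)=g'(0)+\int_0^{1/2}g''(t)\cos(2zt)\,\dd t.$$
Since $S$ is infinite, the Riemann-Lebesgue lemma yields $g'(0)=0$. Hence the transform of $g''$ also vanishes at $z_n$, $n\in S$. By induction, all odd derivatives of $g$ vanish at $0$. The even extension of $g$, continued by zero outside $[-\frac12,\frac12]$, is thus of class $C\{M\}$. Repeated integration by parts gives
\begin{equation}\label{GT}
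|G(z)|\leq\frac{C\ee^{|\im z|}}{T(\varepsilon|z|)},\quad z\in\C,
\end{equation}
for some $\varepsilon>0$.

The function $\varphi(\lambda):=G(\sqrt\lambda)/D(\lambda)$ is meromorphic, with at most simple poles at $\lambda_n$, $n\in\Gamma$, and no other poles. Let $c_n$ be its residues, which are real. By \eqref{low} and \eqref{GT},
\begin{equation}\label{phi}
|\varphi(z^2)|\leq C/T(\varepsilon|z|),\quad z\in\Omega_0.
\end{equation}
Integrating $2z\varphi(z^2)$ over $|z-z_n|=1$, we get $|c_n|\leq Cn/T(\varepsilon n)$. By \eqref{abs}, this is the first condition in \eqref{ann}. Integrating $\lambda^k\varphi(\lambda)$ over $|\lambda|=r_n^2$ and letting $n\to\infty$, we get the second. If all $c_n$ were zero, then $\varphi$ would be entire, and \eqref{phi} would give $\varphi\equiv0$. This is impossible because $g\neq0$.

\textbf{Step 2. Non-uniqueness from an annihilator.} Given an annihilator, put
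$$G(z):=\sum_{n\in\Gamma}c_n\frac{D(z^2)}{z^2-\lambda_n}.$$
We have
$$\left|\frac{D(z^2)}{z^2-\lambda_n}\right|\leq C(1+|z|)^2\ee^{|\im z|}$$
uniformly in $n$ and $z$. This follows from \eqref{up} when $|z^2-\lambda_n|\geq1$, and from the maximum principle in the disc $|\lambda-\lambda_n|\leq1$ otherwise. Thus $G$ is even, entire, and real on $\R$. It has the zeros required in Lemma \ref{LG}, and $G\not\equiv0$ since $G(z_n)=c_nD'(\lambda_n)$ for $n\in\Gamma$.

The quotient $(z^{2k}-\lambda_n^k)/(z^2-\lambda_n)$ is a polynomial in $\lambda_n$. Hence \eqref{ann} gives
$$z^{2k}G(z)=\sum_{n\in\Gamma}c_n\lambda_n^k\frac{D(z^2)}{z^2-\lambda_n}.$$
Using $\lambda_n\leq Cn^2$ and $|c_n|\leq CM_{2k+2}(\varepsilon n)^{-2k-2}$, we obtain
$$|z|^{2k}|G(z)|\leq C^{k+1}M_{2k+2}(1+|z|)^2\ee^{|\im z|},\quad k\geq0.$$
The case $k=2$ gives \eqref{G}. For $j\geq0$, choose $k$ with $2k\in\{j+4,j+5\}$. By \eqref{M}, the function \eqref{g} satisfies
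$$\max|g^{(j)}|\leq2^j\int_\R|x|^j|G(x)|\,\dd x\leq C^{j+1}(1+M_{2k+2})\leq C^{j+1}M_j.$$
Thus $g$ is of class $C\{M\}$, and Lemma \ref{LG} completes the proof.
\end{proof}

We need two classical theorems. The first is de Branges' theorem for a weight that is finite only on a discrete set. We state it in the dual form given by the Hahn-Banach theorem; see also \cite{BS1998,BW2013}.

\begin{known}[\cite{dB1959,SY1997}]\label{dB}
Let $E\subset\R$ have no finite accumulation points, and let $W:E\to[1,\infty)$ satisfy $|x|^k/W(x)\to0$ as $|x|\to\infty$ for every $k$. The following statements are equivalent.

(1) There is a nonzero real family $\{c_x\}_{x\in E}$ with $\sum|c_x|W(x)<\infty$ and $\sum c_xx^k=0$ for all $k\geq0$.

(2) There is a real entire function $f$ of zero exponential type, not a polynomial, whose zeros are simple and lie in $E$, such that $\sum_{f(x)=0}W(x)/|f'(x)|<\infty$.
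\end{known}

\begin{known}[M. Riesz \cite{Riesz1923}]\label{Riesz}
A positive measure $\mu$ on $\R$ with finite moments is determinate if and only if the polynomials are dense in $L^2\big((1+x^2)\,\dd\mu(x)\big)$.
\end{known}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $t_n=\lambda_n$ or $t_n=n^2$, and apply Theorem \ref{dB} with $E=\{t_n\,|\,n\in\Gamma\}$ and $W(t_n)=T(\varepsilon n)$. By \eqref{abs}, an annihilator exists if and only if statement (1) of that theorem holds for some $\varepsilon>0$.

For each $\Gamma'\subset\Gamma$, the product $\prod_{m\in\Gamma'}(1-\lambda/t_m)$ has order at most $\frac12$. By Hadamard's factorization theorem, the transcendental entire functions of zero exponential type with simple zeros in $E$ are exactly the nonzero constant multiples of these products with infinite $\Gamma'$. The derivative of such a product at $t_n$ has modulus $t_n^{-1}\Pi_t(n,\Gamma')$, where
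$$\Pi_t(n,\Gamma'):=\prod_{m\in\Gamma',\ m\neq n}\left|1-\frac{t_n}{t_m}\right|.$$
Using \eqref{abs} once more, we conclude that $\{t_n\}_{n\in\Gamma}$ has an annihilator if and only if
\begin{equation}\label{crit}
\inf_{n\in\Gamma'}\frac{\Pi_t(n,\Gamma')}{T(\varepsilon n)}>0\quad\text{for some $\varepsilon>0$ and some infinite }\Gamma'\subset\Gamma.
\end{equation}
By Lemma \ref{LA1} and \eqref{abs}, condition \eqref{crit} for $t_n=\lambda_n$ is equivalent to the same condition for $t_n=n^2$. Together with Lemma \ref{Lann}, this proves that (1) and (3) are equivalent. It also shows that they fail exactly when $\{n^2\}_{n\in\Gamma}$ has an annihilator.

By Theorem \ref{Riesz}, $\mu_\varepsilon$ is indeterminate if and only if some nonzero real function $f\in L^2\big((1+x^2)\,\dd\mu_\varepsilon\big)$ is orthogonal to all polynomials. In terms of $c_n=(1+n^4)T(\varepsilon n)^{-2}f(n^2)$, this means that
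$$0<\sum_{n\in\Gamma}\frac{c_n^2T(\varepsilon n)^2}{1+n^4}<\infty,\qquad\sum_{n\in\Gamma}c_nn^{2k}=0,\quad k\geq0.$$
By \eqref{abs}, such a sequence exists for some $\varepsilon>0$ if and only if $\{n^2\}_{n\in\Gamma}$ has an annihilator. Hence (2) is equivalent to (1) and (3).
\end{proof}

\section{Proofs of Theorems \ref{T4} and \ref{T5}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) Suppose that \eqref{same} holds, $\tilde q-q$ is of class $C\{M\}$ near $\frac12$, and $R\not\equiv0$. Let $j$ be large and $r=r_{\gamma_j}$. The function $R$ is holomorphic at $0$, and its poles in $|z|\leq r$ are among the points $\pm z_{\gamma_i}$, $i\leq j$. Jensen's formula gives
$$\frac1{2\pi}\int_0^{2\pi}\ln|R(r\ee^{\ii\phi})|\,\dd\phi\geq-C-2j\ln r+\sum_{i=1}^j\ln\lambda_{\gamma_i},$$
where $C$ does not depend on $j$. On the other hand, \eqref{R2} implies
$$|R(z)|\leq C_0M_{2j}(\varepsilon|\im z|)^{-2j},\quad |z|=r,$$
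and the mean value of $\ln|\im z|$ over this circle is $\ln(r/2)$. Therefore
$$\lambda_{\gamma_1}\cdots\lambda_{\gamma_j}\leq C(2/\varepsilon)^{2j}M_{2j}.$$
Since $\lambda_n\geq cn^2$, this contradicts \eqref{prod}.

(2) By assumption, $\gamma_1^2\cdots\gamma_j^2\leq A^{2j}M_{2j}$ for some $A>0$ and all $j$. Put
\begin{equation}\label{Theta}
\Theta(x):=\prod_{i\geq1}\max\left\{1,\frac{x^2}{\gamma_i^2}\right\}=\sup_{j\geq0}\frac{x^{2j}}{\gamma_1^2\cdots\gamma_j^2}.
\end{equation}
Then $x^{2j}/M_{2j}\leq\Theta(Ax)$. For $x\geq1$, condition \eqref{M} also gives
$$\frac{x^{2j+1}}{M_{2j+1}}\leq\frac{(C_Mx)^{2j+2}}{M_{2j+2}}\leq\Theta(AC_Mx).$$
Thus $T(x)\leq T(1)\Theta(AC_Mx)$ for all $x\geq0$. By Lemma \ref{LA2}, for sufficiently small $\varepsilon>0$,
$$\Pi(\gamma_j,\Gamma)\geq\frac{\Theta(AC_M\varepsilon\gamma_j)}{2\theta}\geq\frac{T(\varepsilon\gamma_j)}{2\theta T(1)},\quad j\geq1.$$
Statement (3) of Theorem \ref{T3} fails with $\Gamma'=\Gamma$, so $\Gamma$ is not removable.
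\end{proof}

\begin{remark}\label{Rgev}
For $G^s$, Stirling's formula turns \eqref{prod} into
\begin{equation}\label{prods}
\sup_{j\geq1}j^{-s}(\gamma_1\cdots\gamma_j)^{1/j}=\infty.
\end{equation}
This holds if $\gamma_j/j^s\to\infty$, that is, if $\#(\Gamma\cap[1,t])=o(t^{1/s})$. Now take $\gamma_j=\lceil Aj^s\rceil$ with $A\geq4/(s-1)$, and put $\theta=(s+1)/2$. Since
$$\left(1+\frac1j\right)^{s-\theta}\geq1+\frac{s-1}{4j}\geq1+\frac1{Aj^s},$$
the sequence $\gamma_j/j^\theta$ is nondecreasing. This set is not removable in $G^s$, although its counting function is at most $(t/A)^{1/s}$ and $A$ is arbitrarily large.
\end{remark}

The uniqueness assertions of Theorem \ref{T5} follow from the next lemma. Its proof bounds the growth of $-\ln|R|$ logarithmically across a block of known eigenvalues, and linearly across a block of missing ones.

\begin{lemma}\label{Lblock}
Let $S=\N\cap\bigcup_j[A_j,B_j]$, where $A_j<B_j<A_{j+1}$ are positive integers and $\ell_j:=\ln(B_j/A_j)\to\infty$. If $\Gamma$ is not strongly removable in $G^s$, then
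\begin{equation}\label{block}
\sum_{i\leq j}\big(\ell_i-\ln(8\ee\ell_i)\big)\leq\left(1-\frac1s\right)\ln B_j+O(1),\quad j\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
By assumption, there is a function $R\not\equiv0$ that satisfies \eqref{R2} with $M_k=(k!)^s$. Since $\sup_kx^k/k!\geq\frac12\ee^{x/2}$, we have $T(x)\geq2^{-s}\exp(\frac s2x^{1/s})$. Hence $v(z):=\ln(2^sC_0/|R(z)|)$ is superharmonic in $\Omega$, and
\begin{equation}\label{v}
v(z)\geq c|\im z|^{1/s}\geq0,\quad z\in\Omega.
\end{equation}
The set $\Omega$ contains the half-planes $|\im z|>1$. By \eqref{zn}, for large $j$ it also contains the annulus
$$\rho_j\leq|z|\leq\rho_j',\qquad\rho_j:=4A_j,\quad\rho_j':=2B_j.$$
We consider only large $j$, say $j\geq j_0$, and put
$$v_j:=\min_{|z|=\ee\rho_j}v(z)\in[0,\infty).$$

\textbf{Step 1. A block of known eigenvalues.} We claim that, for every $\vartheta\geq0$,
\begin{equation}\label{claim}
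v(z)\geq\vartheta(|\im z|-2)\ \text{on }|z|=\rho_j'\quad\Longrightarrow\quad v_j\geq\frac{\vartheta\rho_j'}{4\ell_j}.
\end{equation}
Write $\rho=\rho_j$ and $\rho'=\rho_j'$, and consider the harmonic function
$$w(z):=\left(\frac{\rho'}2-2\right)\frac{\ln(|z|/\rho)}{\ln(\rho'/\rho)}-\frac{\re(z^2)+\rho^2}{2\rho'}.$$
On $|z|=\rho$, we have $w\leq0$. On $|z|=\rho'$, we have
$$w(z)\leq\frac{(\im z)^2}{\rho'}-2\leq|\im z|-2.$$
The minimum principle gives $v\geq\vartheta w$ in the annulus. Since $\rho'/\rho=\frac12\ee^{\ell_j}\to\infty$, for $|z|=\ee\rho$ and large $j$ we get
$$w(z)\geq\frac{\rho'/2-2}{\ell_j}-\frac{(\ee^2+1)\rho^2}{2\rho'}\geq\frac{\rho'}{4\ell_j}.$$
This proves \eqref{claim}. By \eqref{v}, its hypothesis holds with $\vartheta=c(\rho_j')^{1/s-1}$, and so
\begin{equation}\label{vlow}
c(\rho_j')^{1/s}\leq4\ell_jv_j.
\end{equation}

\textbf{Step 2. A block of missing eigenvalues.} Put $\vartheta=v_{j+1}/(\ee\rho_{j+1})$. The inequality $v(z)\geq\vartheta(|\im z|-2)$ holds on the boundaries of the two domains
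$$\{z\,|\,|z|<\ee\rho_{j+1},\ \pm\im z>2\}.$$
By the minimum principle, it holds inside them. It is trivial at the points of $\Omega$ with $|\im z|\leq2$. In particular, it holds on $|z|=\rho_j'$, and \eqref{claim} yields
\begin{equation}\label{vup}
v_{j+1}\leq8\ee\ell_j\frac{A_{j+1}}{B_j}v_j.
\end{equation}

\textbf{Step 3. Iteration.} Combining \eqref{vlow} and \eqref{vup}, we find that
$$B_j^{1/s}\leq C\prod_{i=j_0}^j(8\ee\ell_i)\prod_{i=j_0}^{j-1}\frac{A_{i+1}}{B_i}=\frac{CB_j}{A_{j_0}}\prod_{i=j_0}^j\big(8\ee\ell_i\ee^{-\ell_i}\big).$$
Taking logarithms gives \eqref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
(1) Choose $d$ with $\overline d(S)<d<1-\frac1s$, and put $\theta:=s(1-d)>1$. Then $L_S(t)\leq d\ln t+C$ for $t\geq1$, and $\Gamma$ is infinite. We select a subset $\{\gamma_j\}$ of $\Gamma$ as follows. Let $\gamma_1:=\min\Gamma$, and let $\gamma_{j+1}$ be the least element of $\Gamma$ that is not smaller than
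$$x_j:=\gamma_j\left(1+\frac1j\right)^\theta.$$
Then $\gamma_j/j^\theta$ is nondecreasing and $x_j\geq(j+1)^\theta$. All integers in $[x_j,\gamma_{j+1})$ belong to $S$. Hence
$$\ln\frac{\gamma_{j+1}}{x_j}\leq\ln\frac{\lceil x_j\rceil}{x_j}+\sum_{\lceil x_j\rceil\leq n<\gamma_{j+1}}\frac1n\leq\frac1{x_j}+L_S(\gamma_{j+1})-L_S(\gamma_j).$$
Since $\sum1/x_j<\infty$, summation gives
$$\ln\gamma_j\leq\theta\ln j+L_S(\gamma_j)+C\leq\theta\ln j+d\ln\gamma_j+C.$$
Thus $\gamma_j\leq Cj^s$, and \eqref{prods} fails. By Theorem \ref{T4} (2), the set $\{\gamma_j\}$ is not removable in $G^s$. Neither is the larger set $\Gamma$.

(2) Since $\sum1/A_i<\infty$, we have
\begin{equation}\label{LB}
L_S(B_j)=\sum_{i\leq j}\ell_i+O(1).
\end{equation}
The function $L_S$ is constant on $[B_j,A_{j+1})$, and $L_S(t)=L_S(B_j)-\ln(B_j/t)+O(1)$ on $[A_j,B_j]$. As $\sum_{i\leq j}\ell_i\leq\ln B_j$, it follows that
$$\overline d(S)=\limsup_{j\to\infty}\frac1{\ln B_j}\sum_{i\leq j}\ell_i.$$
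Moreover, $\sum_{i\leq j}\ln(8\ee\ell_i)=o\big(\sum_{i\leq j}\ell_i\big)$ because $\ell_i\to\infty$. Therefore \eqref{block} would imply $\overline d(S)\leq1-\frac1s$. By Lemma \ref{Lblock}, $\Gamma$ is strongly removable.

(3) For all sufficiently large $j$, put
$$B_j:=\big\lfloor\exp(j^3)\big\rfloor,\qquad A_j:=\left\lfloor\exp\left(j^3-\Big(1-\frac1s\Big)\big(j^3-(j-1)^3\big)-j\right)\right\rfloor,$$
and let $S$ be the union of the corresponding blocks. Then $A_j<B_j<A_{j+1}$ and
$$\sum_{i\leq j}\ell_i=\left(1-\frac1s\right)j^3+\frac{j^2}2+O(j),\qquad\sum_{i\leq j}\ln(8\ee\ell_i)=O(j\ln j).$$
Thus \eqref{block} fails, and $\Gamma$ is strongly removable. Finally, $\ln B_{j+1}/\ln B_j\to1$, so \eqref{LB} and the monotonicity of $L_S$ show that $L_S(t)/\ln t\to1-\frac1s$.
\end{proof}

\begin{remark}
(1) The criterion of Theorem \ref{T3} concerns potentials that are smooth on the whole interval. We do not claim that removability and strong removability in $C\{M\}$ coincide for every $\Gamma$. (2) In the Robin case, $\beta$ is an unknown of the problem, as it is in Theorem \ref{GS}, and it may change in our counterexamples.
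\end{remark}

\appendix
\section{Two lemmas on canonical products}\label{App}

The first lemma removes the dependence on the operator from the criterion \eqref{crit}.

\begin{lemma}\label{LA1}
There is a constant $C>0$ such that, for all $n\in\Gamma'\subset\N$,
$$C^{-1}\Pi(n,\Gamma')\leq\prod_{m\in\Gamma',\ m\neq n}\left|1-\frac{\lambda_n}{\lambda_m}\right|\leq Cn^2\,\Pi(n,\Gamma').$$
\end{lemma}

\begin{proof}
By \eqref{zn}, $\lambda_n=\pi^2(n^2-2\kappa n)+O(1)$. For $m\neq n$, the ratio of the corresponding factors is $x_{mn}y_m$, where
\begin{align*}
x_{mn}&:=\frac{\lambda_m-\lambda_n}{\pi^2(m^2-n^2)}=1-\frac{2\kappa}{m+n}+O\left(\frac1{|m^2-n^2|}\right),\\
y_m&:=\frac{\pi^2m^2}{\lambda_m}=1+\frac{2\kappa}m+O\left(\frac1{m^2}\right).
\end{align*}
These numbers are positive, and they tend to $1$ as $m+n\to\infty$ and $m\to\infty$, respectively. Hence they are bounded away from zero, and
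$$\ln(x_{mn}y_m)=2\kappa\left(\frac1m-\frac1{m+n}\right)+O\left(\frac1{m^2}+\frac1{(m-n)^2}\right).$$
The sum of the error terms over $m\neq n$ is bounded uniformly in $n$. The main terms are nonnegative, and their sum over all $m\in\N$ is at most $2\kappa(1+\ln n)$. Since $0\leq\kappa\leq1$, the lemma follows.
\end{proof}

The second lemma was used in the proof of Theorem \ref{T4}.

\begin{lemma}\label{LA2}
Let $\Gamma=\{\gamma_1<\gamma_2<\cdots\}$, where $\gamma_j/j^\theta$ is nondecreasing for some $\theta>1$, and define $\Theta$ by \eqref{Theta}. If $0<\varepsilon<1$ and $2\theta\varepsilon^{1/\theta}\leq\ln\theta$, then
$$\Pi(\gamma_j,\Gamma)\geq\frac{\Theta(\varepsilon\gamma_j)}{2\theta},\quad j\geq1.$$
\end{lemma}

\begin{proof}
Fix $j$ and put $x_i=\gamma_j/\gamma_i$. Then
$$\frac{\Pi(\gamma_j,\Gamma)}{\Theta(\varepsilon\gamma_j)}=\prod_{i<j}\frac{x_i^2-1}{\max\{1,\varepsilon^2x_i^2\}}\prod_{i>j}(1-x_i^2).$$
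For $i>j$, we have $x_i\leq(j/i)^\theta\leq j/i$. For $i<j$, we have $x_i\geq(j/i)^\theta$, and the corresponding factor is an increasing function of $x_i$. Also, $(j/i)^{2\theta}-1\geq\theta(j^2/i^2-1)$ by Bernoulli's inequality. Therefore
$$\frac{\Pi(\gamma_j,\Gamma)}{\Theta(\varepsilon\gamma_j)}\geq\theta^{j-1}\prod_{i\neq j}\left|1-\frac{j^2}{i^2}\right|\cdot\left(\prod_{i\geq1}\max\left\{1,\frac{\varepsilon^{1/\theta}j}{i}\right\}\right)^{-2\theta}.$$
The first product equals $\frac12$ by Euler's product for the sine. For the second, we use
$$\prod_{i\geq1}\max\{1,x/i\}=\max_{k\geq0}\frac{x^k}{k!}\leq\ee^x,\quad x\geq0.$$
The right-hand side is thus at least $\frac12\theta^{j-1}\exp(-2\theta\varepsilon^{1/\theta}j)\geq1/(2\theta)$.
\end{proof}

\end{document}
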